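\documentclass[12pt, notitlepage]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{obs}[prop]{Observation}
\newtheorem{quest}[prop]{Question}

\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\Arr}{\operatorname{Arr}}

\title{Three-row tableaux and pattern avoidance in alternating permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of Lewis's theorem that the alternating
permutations of length $2n$ avoiding $2143$ are in bijection with the standard
Young tableaux of shape $\langle n, n, n\rangle$.  The bijection matches the
second row of a tableau with the other two rows, in the manner of parentheses,
and then erases it.  A different matching rule handles the pattern $1234$.
Restricting the first bijection gives Lewis's companion result on permutations
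of length $2n + 1$ and shifted tableaux of shape
$\langle n + 2, n + 1, n\rangle$.
\end{abstract}

\section{Introduction}

In \cite{Lewis12}, Lewis proved that the set $A_{2n}(2143)$ of $2143$-avoiding
alternating permutations of length $2n$ is equinumerous with the standard Young
tableaux of shape $\langle n, n, n\rangle$, and hence, by his earlier work
\cite{Lewis11}, with $A_{2n}(1234)$.  He also showed that $A_{2n + 1}(2143)$ is
equinumerous with the shifted standard tableaux of shape
$\langle n + 2, n + 1, n\rangle$.  His proofs for $2143$ attach two labels to
every permutation and every tableau, follow the set of admissible insertions as
a permutation grows, and compare the resulting generating trees.  (For $1234$
he gave both a proof of this kind and a proof by a variant of the RSK
correspondence.)  There is now a second route: pass from $2143$ to $1243$ by the
shape-equivalence theorem of Gowravaram and Jagadeesan \cite{GJ}, pass from
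$1243$ to $1234$ in even length by a bijection of B\'ona \cite{Bona}, and then
apply \cite{Lewis11}.  Recursive bijections for other patterns of length four
appear in \cite{XuYan, CCZ}, and other models for $A_{2n}(1234)$ in
\cite{Borie, Falque}.

In this paper, we read the permutation directly from the tableau.  The first
row supplies its valleys, the third row supplies its peaks, and the second row
says how to arrange them.  The point is that the second row can be erased
without loss: avoiding $2143$ leaves exactly one place to put each of its
entries back.  We use no generating trees, insertion algorithms or equivalences
between patterns.  The only results we quote are the two hook-length formulas,
which turn the bijections into closed formulas.

Several ingredients are borrowed.  The matching in Section~\ref{sec:tableaux}
is the $m$-diagram that Tymoczko \cite{Tym} used to construct
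$\mathfrak{sl}_3$ webs.  The erased entries describe a staircase through the
plot of the permutation, and cutting along a staircase and filling greedily is
an idea of Babson and West \cite{BW}.  For $1234$, our statistic $d_i$ comes
from a label used by West \cite{West} and Lewis, and splitting a permutation
into decreasing subsequences is a standard device (see \cite{SS, Bona}).  We
have not found the resulting bijections in the literature.

In Section~\ref{sec:prelims}, we fix notation.  In Section~\ref{sec:tableaux},
we encode tableaux as marked words.  In Section~\ref{sec:2143}, we show that the
marks can be erased, which settles the pattern $2143$ in even length.  In
Section~\ref{sec:1234}, we give an independent argument for $1234$ and state the
main theorem.  In Section~\ref{sec:odd}, we deduce the result for odd length,
and in Section~\ref{sec:open} we pose a question.

\section{Preliminaries}\label{sec:prelims}

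This section collects our conventions, together with one observation about
tableaux.

\subsection{Permutations and tableaux}

All of our \emph{words} have distinct real entries.  The \emph{standardization}
of a word is the permutation order-isomorphic to it.  An \emph{instance} of a
pattern $\sigma$ is a subsequence whose standardization is $\sigma$, and a word
with no such subsequence \emph{avoids} $\sigma$.  A word $w$ is
\emph{alternating} if $w_1 < w_2 > w_3 < \cdots$, and $A_n(\sigma)$ is the set
of alternating permutations of $[n] = \{1, \ldots, n\}$ that avoid $\sigma$.  We
write any word of length $2n$ as
\[
v_1 p_1 v_2 p_2 \cdots v_n p_n.
\]
We call the $v_i$ its \emph{valleys} and the $p_i$ its \emph{peaks}, even before
we know that it alternates, and we say that $v_i$ and $p_i$ have \emph{index}
$i$.

The diagram of shape $\lambda = \langle \lambda_1, \lambda_2, \ldots\rangle$ has
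$\lambda_i$ boxes in row $i$.  This row begins in column $1$ for an ordinary
shape and in column $i$ for a \emph{shifted} shape.  A \emph{standard tableau}
with $N$ boxes is a filling by the elements of $[N]$, each used once, whose rows
and columns increase.  We write $T(i, j)$ for the entry in row $i$ and column
$j$, and $\SYT(n, n, n)$ for the set of standard tableaux of ordinary shape
$\langle n, n, n\rangle$.

\subsection{Arrays and marks}

An \emph{array} is a filling $T$ of the shape $\langle n, n, n\rangle$ by the
elements of $[3n]$, each used once, whose rows increase.  The entries of the
second row are its \emph{marks}.  We always list them in \emph{decreasing}
order, $m_1 > \cdots > m_n$, so that $m_i = T(2, n + 1 - i)$.  Comparing $m_i$
with the other two entries of its column gives the following.

\begin{obs}\label{obs:standard}
An array is a standard tableau if and only if, for every $i$, at least $i$
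entries of the third row and at most $i - 1$ entries of the first row exceed
$m_i$.
\end{obs}

A word $v_1p_1\cdots v_np_n$ and $n$ further real numbers $m_1 > \cdots > m_n$
determine an array: put the valleys in the first row, the $m_i$ in the second
and the peaks in the third, sort each row, and replace the $3n$ numbers by their
ranks.  If $w$ is a permutation and $c = (c_1 \geq \cdots \geq c_n)$ is a
sequence of its entries, we write $\Arr(w, c)$ for the array obtained with
$m_i = c_i - i/(n + 1)$, that is, with the $i$th mark placed just below $c_i$.

\section{Marked words for tableaux}\label{sec:tableaux}

A \emph{marking} of a word $v_1p_1\cdots v_np_n$ is a sequence of real numbers
$m_1 > \cdots > m_n$, none of them an entry of the word, such that for every $i$
\begin{description}
\item[(M1)] $v_i < m_i < p_i$, and
\item[(M2)] no entry to the left of $v_i$ has value in the interval
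$(v_i, m_i)$, and no entry to the right of $p_i$ has value in the interval
$(m_i, p_i)$.
\end{description}

\begin{prop}\label{prop:greedy}
The array of a word with a marking is a standard tableau.  Conversely, given
$T \in \SYT(n, n, n)$, there is exactly one way to list its first row as
$v_1, \ldots, v_n$ and its third row as $p_1, \ldots, p_n$ so that its marks
form a marking of $v_1p_1\cdots v_np_n$.
\end{prop}

\begin{proof}
By (M1), the peaks $p_1, \ldots, p_i$ are greater than $m_i$ and the valleys
$v_i, \ldots, v_n$ are less than $m_i$.  With Observation~\ref{obs:standard},
this gives the first claim.  It also shows that, given (M1), only a valley can
violate the first half of (M2) and only a peak can violate the second.  Thus the
marks of $T$ form a marking if and only if the entries are chosen as follows.
\begin{itemize}
\item For $i = 1, \ldots, n$ in turn, $p_i$ is the smallest unused entry of the
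third row that is greater than $m_i$.
\item For $i = n, \ldots, 1$ in turn, $v_i$ is the largest unused entry of the
first row that is less than $m_i$.
\end{itemize}
These choices can always be made.  By Observation~\ref{obs:standard}, there are
at least $i$ candidates for $p_i$, of which at most $i - 1$ have been used, and
at least $n - i + 1$ candidates for $v_i$, of which at most $n - i$ have been
used.
\end{proof}

We denote by $\varphi(T)$ the standardization of this word.  For example, the
tableau
\begin{equation}\label{eq:example}
T =
\begin{array}{|c|c|c|c|}
\hline
1 & 2 & 4 & 9 \\
\hline
3 & 5 & 6 & 11 \\
\hline
7 & 8 & 10 & 12 \\
\hline
\end{array}
\end{equation}
gives the triples $(v_i, m_i, p_i) = (9, 11, 12)$, $(1, 6, 7)$, $(4, 5, 8)$,
$(2, 3, 10)$.  Erasing the marks leaves the word $9, 12, 1, 7, 4, 8, 2, 10$, so
$\varphi(T) = 68143527$.

\section{Bijections for $A_{2n}(2143)$ and $A_{2n}(1234)$}

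In this section, we show that $\varphi$ is a bijection onto $A_{2n}(2143)$, and
then we give a second way of reading a tableau that is suited to $1234$.

\subsection{$2143$}\label{sec:2143}

\begin{prop}\label{prop:avoids}
A word that has a marking is alternating and avoids $2143$.
\end{prop}

\begin{proof}
We have $v_i < p_i$ and $p_i > m_i > m_{i + 1} > v_{i + 1}$, so the word
alternates.  Suppose that it has a subsequence $x_2x_1x_4x_3$ with
$x_1 < x_2 < x_3 < x_4$.  Let $i$ be the index of $x_1$ and let $j \geq i$ be
the index of $x_4$.  Then $x_2 > m_i$, by (M1) if $x_1 = p_i$ and by (M2) if
$x_1 = v_i$.  Likewise $x_3 < m_j$, by (M1) if $x_4 = v_j$ and by (M2) if
$x_4 = p_j$.  Thus $x_3 < m_j \leq m_i < x_2$, a contradiction.
\end{proof}

Now let $w = v_1p_1\cdots v_np_n \in A_{2n}(2143)$, and define
\begin{align*}
a_i & = \text{the largest entry of } v_ip_i\cdots v_np_n
        \text{ that is less than } p_i, \\
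b_i & = \text{the smallest entry of } v_1p_1\cdots v_ip_i
        \text{ that is greater than } v_i.
\end{align*}
Conditions (M1) and (M2) together say precisely that $a_i < m_i < b_i$.

\begin{prop}\label{prop:recover}
We have $b_i = a_i + 1$ for every $i$, and $b_1 \geq \cdots \geq b_n$.
Consequently $w$ has a marking, and all of its markings give the same array
$\Arr(w, b)$.
\end{prop}

For example, $w = 68143527$ has $a = (7, 3, 3, 2)$ and $b = (8, 4, 4, 3)$, and
$\Arr(w, b)$ is the tableau \eqref{eq:example}.

\begin{proof}
We have $v_i \leq a_i < p_i$ and $v_i < b_i \leq p_i$.  In particular
$a_i \neq b_i$, since the prefix and the suffix that define them share only
$v_i$ and $p_i$.  If $b_i < a_i$ then $b_iv_ip_ia_i$ is an instance of $2143$,
so $a_i < b_i$.  An entry with value strictly between $a_i$ and $b_i$ would
contradict the choice of $b_i$ if it lay in the prefix, and the choice of $a_i$
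if it lay in the suffix.  Thus $b_i = a_i + 1$.

Since $p_i > v_{i + 1}$, we have $b_{i + 1} \leq p_i$.  Hence $a_{i + 1}$ is
less than $p_i$ and lies to its right, so $a_{i + 1} \leq a_i$ and
$b_{i + 1} \leq b_i$.  Therefore $m_i = b_i - i/(n + 1)$ is a marking.  Every
marking is decreasing and has its $i$th term between $b_i - 1$ and $b_i$, so it
gives the same array as this one.
\end{proof}

\begin{prop}\label{prop:2143}
The map $\varphi$ is a bijection from $\SYT(n, n, n)$ to $A_{2n}(2143)$, with
inverse $w \mapsto \Arr(w, b)$.
\end{prop}

\begin{proof}
The image of $\varphi$ lies in $A_{2n}(2143)$ by Proposition~\ref{prop:avoids}.
By Proposition~\ref{prop:greedy}, the preimages of $w$ are exactly the arrays
given by the markings of $w$.  By Proposition~\ref{prop:recover}, there is
exactly one such array.
\end{proof}

\subsection{$1234$}\label{sec:1234}

Given $T \in \SYT(n, n, n)$, we form a word $u = v_1p_1\cdots v_np_n$ by a
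different rule.  Set $v_i = m_i + 1$ whenever this number lies in the first row,
and set $p_i = m_i + 1$ whenever it lies in the third row.  Call these entries
\emph{tied}, and call the other entries of those two rows \emph{free}.  Put the
free entries of the first row into the vacant valleys in decreasing order, and
the free entries of the third row into the vacant peaks in decreasing order.  We
denote by $\psi(T)$ the standardization of $u$.

In an alternating word, let $d_i$ be the smallest entry of $v_1p_1\cdots v_ip_i$
that has a smaller entry to its left.  Clearly $d_1 \geq \cdots \geq d_n$.

For example, the tied entries of the tableau \eqref{eq:example} are $p_1 = 12$,
$p_2 = 7$ and $v_4 = 4$.  The word $u$ is $9, 12, 2, 7, 1, 10, 4, 8$, so
$\psi(T) = 68241735$, and this permutation has $d = (8, 4, 4, 3)$.

\begin{prop}\label{prop:1234forward}
If $T \in \SYT(n, n, n)$ and $w = \psi(T)$ then $w \in A_{2n}(1234)$ and
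$\Arr(w, d) = T$.
\end{prop}

\begin{proof}
The tied entries, the free valleys and the free peaks are three decreasing
subsequences that cover $u$, so $u$ avoids $1234$.

Among the entries of index at most $i$, suppose that $r$ peaks and $s$ valleys
are free.  A tied entry exceeds $m_i$ exactly when its index is at most $i$.
Subtracting the tied entries from the counts in Observation~\ref{obs:standard},
we find that at least $r$ free peaks and at most $s - 1$ free valleys exceed
$m_i$; in particular, $s \geq 1$.  As the free peaks and the free valleys both
decrease, it follows that
\begin{equation}\label{eq:free}
p_i > m_i, \quad \text{and the last free valley of index at most $i$ is less
than $m_i$.}
\end{equation}
Thus $v_i \leq m_i + 1 \leq p_i$, and so $v_i < p_i$ for all $i$.  Also
$p_i > v_{i + 1}$, since otherwise $v_ip_iv_{i + 1}p_{i + 1}$ is an instance of
$1234$.  Hence $u$ alternates.

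Let $e$ be the smallest entry of $u$ greater than $m_i$.  Then $e = m_j + 1$ for
some $j \leq i$, so $e$ is tied and has index $j$, and by \eqref{eq:free} it has
a smaller entry to its left.  The entries of index at most $i$ that are less
than $e$ are less than $m_i$, so by \eqref{eq:free} they are all free valleys,
and they decrease.  Thus $e$ is the entry $d_i$ of $u$.  This locates each mark
just below the corresponding $d_i$, which is to say that $T = \Arr(w, d)$.
\end{proof}

\begin{prop}\label{prop:1234back}
If $w \in A_{2n}(1234)$ and $T = \Arr(w, d)$ then $T \in \SYT(n, n, n)$ and
$\psi(T) = w$.
\end{prop}

\begin{proof}
The peaks $p_1, \ldots, p_i$ are at least $d_i$.  The smallest of
$v_1, \ldots, v_i$ is less than $d_i$.  So is every $v_j$ with $j > i$, or else
$d_iv_jp_j$ would be the end of an instance of $1234$.  By
Observation~\ref{obs:standard}, $T$ is standard.

Identify the entries of $w$ with the corresponding entries of $T$, and set
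$d_0 = \infty$.  If $d_i = d_{i - 1}$ then $m_i + 1$ is a mark.  Otherwise
$m_i + 1$ is $d_i$, which then has index $i$ in $w$.  So the tied entries are
exactly the $d_i$, and $\psi$ puts them where they stand in $w$.

It remains to check that the free valleys and the free peaks decrease in $w$.  A
valley $v_i$ is less than both $d_{i - 1}$ and $p_i$, so if it has a smaller
entry to its left then it equals $d_i$ and is tied.  A free peak $p_i$ is
greater than $d_i$, so it ends an increasing subsequence of length three and can
have no larger entry to its right.
\end{proof}

\begin{thm}\label{thm:even}
For every $n \geq 1$, the maps $\varphi$ and $\psi$ are bijections from
$\SYT(n, n, n)$ to $A_{2n}(2143)$ and $A_{2n}(1234)$, respectively.  Hence
\[
|A_{2n}(2143)| = |\SYT(n, n, n)| = |A_{2n}(1234)|
= \frac{2 \cdot (3n)!}{n!\,(n + 1)!\,(n + 2)!}.
\]
\end{thm}

\begin{proof}
The first statement is Propositions~\ref{prop:2143}, \ref{prop:1234forward}
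and~\ref{prop:1234back}.  By the hook-length formula \cite{FRT}, the number of
standard tableaux of an ordinary shape with $N$ boxes is $N!$ divided by the
product of the hook lengths.  For $\langle n, n, n\rangle$, the hook lengths in
the three rows have products $(n + 2)!/2$, $(n + 1)!$ and $n!$.
\end{proof}

\section{Bijection for $A_{2n + 1}(2143)$}\label{sec:odd}

An instance of $2143$ does not end in its largest entry.  Appending $2n + 2$
therefore identifies $A_{2n + 1}(2143)$ with the set of permutations in
$A_{2n + 2}(2143)$ that end in $2n + 2$, and we need only find the tableaux that
$\varphi$ sends to this set.

\begin{prop}\label{prop:odd}
For every $n \geq 0$, the set $A_{2n + 1}(2143)$ is in bijection with the
standard tableaux of shifted shape $\langle n + 2, n + 1, n\rangle$.  Hence
\[
|A_{2n + 1}(2143)| =
\frac{2 \cdot (3n + 3)!}{n!\,(n + 1)!\,(n + 2)!\,(2n + 1)(2n + 2)(2n + 3)}.
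\]
\end{prop}

For example, $34152$ corresponds to $341526$, and so to the tableaux
\[
\begin{array}{ccc}
1 & 2 & 5 \\
3 & 4 & 6 \\
7 & 8 & 9
\end{array}
\qquad \text{and} \qquad
\begin{array}{cccc}
1 & 2 & 3 & 6 \\
  & 4 & 5 & 7 \\
  &   & 8 & 9
\end{array}.
\]

\begin{proof}
Let $T \in \SYT(n + 1, n + 1, n + 1)$.  The permutation $\varphi(T)$ ends in its
largest entry exactly when the rule in the proof of
Proposition~\ref{prop:greedy} gives $p_{n + 1} = 3n + 3$.  This happens if and
only if, for every $i \leq n$, at least $i$ entries of the third row other than
$3n + 3$ exceed $m_i$.  Indeed, if $p_{n + 1} = 3n + 3$ then $p_1, \ldots, p_i$
are such entries.  Conversely, if there are $i$ such entries then one of them is
still unused at step $i$, so the rule does not choose $3n + 3$ at that step.  In
terms of the entries of $T$, the condition is
\begin{equation}\label{eq:shift}
T(2, j + 1) < T(3, j) \qquad \text{for } 1 \leq j \leq n.
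\end{equation}

Now delete the entry $3n + 3$, move the first two rows one column to the right
and the third row two columns to the right, put $0$ in the box $(1, 1)$, and add
$1$ to every entry.  The result has shifted shape
$\langle n + 2, n + 1, n\rangle$.  Its rows increase, and its columns increase
exactly when \eqref{eq:shift} holds.  Reversing these steps on any standard
tableau of that shifted shape gives an array $T$ that satisfies \eqref{eq:shift}
and has $T(1, j) < T(2, j)$ for all $j$.  This array is standard, because
$T(2, j) < T(2, j + 1) < T(3, j)$ for $j \leq n$ and $T(3, n + 1) = 3n + 3$.
Thus we have a bijection.

Finally, by Thrall's form of the shifted hook-length formula \cite{Thrall}, the
number of standard tableaux of a shifted shape
$\lambda_1 > \cdots > \lambda_k \geq 0$ with $N$ boxes is
\[
\frac{N!}{\lambda_1! \cdots \lambda_k!}
\prod_{i < j} \frac{\lambda_i - \lambda_j}{\lambda_i + \lambda_j}.
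\]
Taking $\lambda = \langle n + 2, n + 1, n\rangle$ gives the stated formula.
\end{proof}

\section{An open problem}\label{sec:open}

The permutations $\varphi(T)$ and $\psi(T)$ have the same set of peaks, since
both are read from the first and third rows of $T$.  Further patterns, among
them $1243$, $1432$ and $4312$, are known to give the numbers of
Theorem~\ref{thm:even} \cite{Bona, XuYan, CCZ}.  We do not know how far our
method extends to them.

\begin{quest}
For which of these patterns $\sigma$ is there a simple bijection from
$\SYT(n, n, n)$ to $A_{2n}(\sigma)$ that reads the valleys from the first row
and the peaks from the third?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BW} E.~Babson and J.~West.
The permutations $123p_4\ldots p_m$ and $321p_4\ldots p_m$ are Wilf-equivalent.
\emph{Graphs Combin.} 16 (2000), 373--380.

\bibitem{Bona} M.~B\'ona.
On a family of conjectures of Joel Lewis on alternating permutations.
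\emph{Graphs Combin.} 30 (2014), 521--526.

\bibitem{Borie} N.~Borie.
Three-dimensional Catalan numbers and product-coproduct prographs.
arXiv:1704.00212.

\bibitem{CCZ} J.~N. Chen, W.~Y.~C. Chen, and R.~D.~P. Zhou.
On pattern avoiding alternating permutations.
arXiv:1212.2697.

\bibitem{Falque} J.~Falque.
A bijection between weighted Dyck paths and 1234-avoiding alternating
permutations.
\emph{S\'em. Lothar. Combin.} 85B (2021), Article 71.

\bibitem{FRT} J.~S. Frame, G.~de~B. Robinson, and R.~M. Thrall.
The hook graphs of the symmetric group.
\emph{Canad. J. Math.} 6 (1954), 316--324.

\bibitem{GJ} N.~Gowravaram and R.~Jagadeesan.
Beyond alternating permutations: pattern avoidance in Young diagrams and
tableaux.
arXiv:1301.6796.

\bibitem{Lewis11} J.~B. Lewis.
Pattern avoidance for alternating permutations and Young tableaux.
\emph{J. Combin. Theory Ser. A} 118 (2011), 1436--1450.

\bibitem{Lewis12} J.~B. Lewis.
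Generating trees and pattern avoidance in alternating permutations.
\emph{Electron. J. Combin.} 19(1) (2012), P21.  arXiv:1005.4046.

\bibitem{SS} R.~Simion and F.~W. Schmidt.
Restricted permutations.
\emph{European J. Combin.} 6 (1985), 383--406.

\bibitem{Thrall} R.~M. Thrall.
A combinatorial problem.
\emph{Michigan Math. J.} 1 (1952), 81--88.

\bibitem{Tym} J.~Tymoczko.
A simple bijection between standard $3 \times n$ tableaux and irreducible webs
for $\mathfrak{sl}_3$.
\emph{J. Algebraic Combin.} 35 (2012), 611--632.  arXiv:1005.4724.

\bibitem{West} J.~West.
Generating trees and the Catalan and Schr\"oder numbers.
\emph{Discrete Math.} 146 (1995), 247--262.

\bibitem{XuYan} Y.~Xu and S.~H.~F. Yan.
Alternating permutations with restrictions and standard Young tableaux.
\emph{Electron. J. Combin.} 19(2) (2012), P49.

\end{thebibliography}

\end{document}
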